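\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Jt}{\tilde{\mathbf{J}}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\SP}{\mathrm{SPEB}}
\newcommand{\SPt}{\widetilde{\mathrm{SPEB}}}
\allowdisplaybreaks
\begin{document}
\title{Sharp Bounds on Path Coupling in Uplink and Downlink 3D mmWave Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Error bounds for millimeter-wave (mmWave) localization are usually computed by adding the Fisher information of the individual paths, a step justified by letting the bandwidth or the array grow. We determine the worst-case error of this step at finite resolution. Suppose that any two paths differ by at least $q$ resolution cells, $q$ an integer, in one of $d\le3$ coordinates chosen among the delay and the two arrival direction cosines. We prove that the worst-case relative error is exactly $(1+1/q)^d(1+2/q)-1$, uniformly in the number of paths, their gains and the beamformer. The fraction of information that is guaranteed to survive is exactly $(1-1/q)^d(1-2/q)$, for all $q$ if $d=1$ and for all $q$ above an absolute constant if $d=2,3$. The inequalities carry over to the position and orientation error bounds in both link directions. For paths separated in delay, both constants are optimal for the position error bound itself.
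\end{abstract}

\section{Introduction}
Large bandwidths and large arrays allow a single mmWave base station (BS) to estimate the position and orientation of a user equipment (UE). The attainable accuracy is measured by the position error bound (PEB) and the orientation error bound (OEB). Both follow from the Fisher information matrix (FIM) through the equivalent FIM (EFIM) of \cite{SW}.

Abu-Shaban \emph{et al.} \cite{AS} derived these bounds for 3D multipath channels. They argued that the paths become orthogonal as the bandwidth or the receive array grows, so that the EFIM is a sum of single-path terms \cite[Prop.~2]{AS}. Such a sum underlies the analyses of reflected paths in \cite{Men} and of clock offset and mobility in \cite{Kak}, and resolvable paths are also assumed for 6D localization in \cite{Naz}. The justifications are asymptotic and do not tell how wrong the sum can be in a given system.

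Finite separation has been studied in super-resolution. In one dimension, the FIM was shown to be stable above $3.54$ cells in \cite{FM}. Hockmann \cite{Hoc} lowered this to the threshold of $2$ cells and treated ball-shaped apertures in higher dimensions, without optimal constants. Weighted one-dimensional systems are treated in \cite{F23} and, as reported in \cite{GFL}, in \cite{GF}. The multivariate bounds of \cite{KNS,GFL} concern Vandermonde matrices rather than the full FIM. A frequency band and a rectangular array together form a box-shaped aperture. For a box, optimal lower bounds face an obstacle: the interpolation argument that makes Selberg's bandlimited minorant optimal on the line breaks down in higher dimensions \cite{CEGK}.

In this paper, we replace the approximation of \cite{AS} by inequalities. The contributions are the following.
\begin{itemize}
\item We find the exact worst-case relative error of the approximate FIM at every integer separation. Each pair of paths may be resolved in a coordinate of its own.
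\item We find the optimal lower constant for one coordinate, and for two or three coordinates above an absolute separation. To pass the obstacle just mentioned, we use a function that is not a minorant of the box and bound the energy in the region where it fails.
\item We transfer the bounds to the PEB and OEB, and prove their optimality for the PEB under delay separation. The approximate PEB can err in either direction, although it is optimistic on average over the path phases.
\end{itemize}
Section \ref{sec:model} sets up the problem. Sections \ref{sec:ch} and \ref{sec:loc} treat the channel and location parameters. Section \ref{sec:num} evaluates the constants and states what remains open, and Section \ref{sec:con} concludes.

\section{Problem Formulation}\label{sec:model}
\subsection{System Geometry and Transmission Model}
We use the model of \cite{AS}. The BS is at the origin, and the UE has position $\mathbf p$ and orientation $\mathbf o=[\theta_0,\phi_0]\T$, which describes rotations about the $x$- and $z$-axes. Path $1$ is the line of sight (LOS), and path $m\in\{2,\dots,M\}$ passes through an unknown point $\mathbf z_m$. In either link direction, the receiver observes
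\[
\mathbf r(t)=\sqrt{N_{\rm R}N_{\rm T}E_{\rm s}}\sum_{m=1}^M\beta_m\mathbf a_{{\rm R},m}\mathbf a_{{\rm T},m}^{\rm H}\mathbf F\mathbf s(t-\tau_m)+\mathbf n(t).
\]
Here $\beta_m$ and $\tau_m$ are the gain and delay, $\mathbf a_{{\rm R},m}$ and $\mathbf a_{{\rm T},m}$ are unit-norm array responses, and $\mathbf n$ is white Gaussian noise. The transmit array and the beamformer $\mathbf F$ are arbitrary. As in \cite{AS}, the pilots of different beams are uncorrelated. We take the sinc pulse used there, whose spectrum is flat on $[-W/2,W/2]$. We write $e(t)\triangleq\exp(j2\pi t)$.

\subsection{Path Separation}
Coordinate $1$ is the delay. If the receiver is an $N_2\times N_3$ uniform rectangular array (URA), the entries of $\mathbf a_{{\rm R},m}$ are $N_{\rm R}^{-1/2}e(-n_2\nu_{m,2}-n_3\nu_{m,3})$. The index $n_i$ runs in unit steps from $-(N_i-1)/2$ to $(N_i-1)/2$, and $\nu_{m,i}$ is a direction cosine times the element spacing in wavelengths. This gives coordinates $2$ and $3$. The distances between two paths, in resolution cells, are
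\[
\Delta_1(m,n)=W|\tau_m-\tau_n|,\qquad
\Delta_i(m,n)=(N_i-1)\,{\rm dist}(\nu_{m,i}-\nu_{n,i},\mathbb Z),\quad i=2,3.
\]
\begin{definition}
Let $\mathcal D\subset\{1,2,3\}$ have $d\ge1$ elements, and let $\mathbf q=(q_i)_{i\in\mathcal D}$ be positive, with $q_i\le N_i-1$ for $i\neq1$. The channel is \emph{$\mathbf q$-separated} if for each $m\ne n$ some $i\in\mathcal D$ has $\Delta_i(m,n)\ge q_i$. We put $q_*=\min_iq_i$.
\end{definition}
For $\mathcal D=\{1\}$ the receive array may have any geometry. Decreasing the $q_i$ preserves separation, so non-integer values can be rounded down.

\section{Fisher Information of the Channel Parameters}\label{sec:ch}
\subsection{Exact and Approximate Expressions}
Consider any real parameter vector on which the gains, delays and angles depend smoothly, and let $\partial_\vv$ be the derivative in direction $\vv$. With $\mathbf X_m(f)=\beta_m\mathbf a_{{\rm R},m}\mathbf a_{{\rm T},m}^{\rm H}\mathbf F\,e(-f\tau_m)$, the exact and approximate FIMs of \cite{AS} are given by
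\begin{equation}\label{eq:J}
\vv\T\J\vv=\frac\gamma W\int_{-W/2}^{W/2}\Big\|\sum_m\partial_\vv\mathbf X_m\Big\|_{\rm F}^2df,\qquad
\vv\T\Jt\vv=\frac\gamma W\sum_m\int_{-W/2}^{W/2}\|\partial_\vv\mathbf X_m\|_{\rm F}^2\,df,
\end{equation}
where $\gamma$ is a signal-to-noise factor. Thus $\Jt$ is the sum of the single-path FIMs.

\subsection{Optimal Constants}
Define
\[
A=\Big(1-\frac2{q_*}\Big)\prod_{i}\Big(1-\frac1{q_i}\Big),\qquad
B=\Big(1+\frac2{q_*}\Big)\prod_{i}\Big(1+\frac1{q_i}\Big),
\]
\[
A_0=\Big(1-\frac2{q_*+1}-\sum_i\frac1{q_i+1}\Big)\prod_i\Big(1-\frac1{q_i^2}\Big).
\]
Then $A_0=A$ for $d=1$, and $A-A_0=O(q_*^{-2})$ in general.

\begin{proposition}\label{p:main}
There is an absolute constant $q_0$ such that, for positive integers $q_i$:
\begin{itemize}
\item[(a)] Every $\mathbf q$-separated channel satisfies $A_0\Jt\preceq\J\preceq B\Jt$.
\item[(b)] If $d=1$ or $q_*\ge q_0$, every $\mathbf q$-separated channel satisfies $A\Jt\preceq\J\preceq B\Jt$.
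\item[(c)] For every $\mathbf q$, no lower constant above $A$ and no upper constant below $B$ is valid for all $\mathbf q$-separated channels and array sizes.
\end{itemize}
In particular, for every $\mathbf q$, the supremum over these channels and over $\vv$ is
\begin{equation}\label{eq:err}
\sup\frac{|\vv\T(\J-\Jt)\vv|}{\vv\T\Jt\vv}=B-1.
\end{equation}
\end{proposition}
\begin{proof}
See Appendices \ref{a:red} and \ref{a:exp} for (a), Appendix \ref{a:low} for (b), and Appendix \ref{a:ext} for (c). Since $1-A_0\le2/q_*+\sum_i(q_i^{-1}+q_i^{-2})\le B-1$, parts (a) and (c) give \eqref{eq:err}.
\end{proof}
The constants involve neither $M$ nor the gains. Hence they also hold when a weak reflection accompanies a strong LOS path.

\subsection{Small Separations}
Both $A$ and $A_0$ give no information near two cells. The next result covers that range.
\begin{proposition}\label{p:thr}
Let the channel be $\mathbf q$-separated, with real $q_i$.
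\begin{itemize}
\item[(a)] If one entry satisfies $q_i>2$ and the others are at least $q_0$, then $\J\succeq c\min(1,q_i-2)\Jt$ for an absolute $c>0$. For $q_i=2$ no positive constant is valid, however large the other entries are.
\item[(b)] If all entries equal $q$ and $q^2>4(d+2)/3$, then
\[
\J\succeq\frac4{q^2}\Big(\frac3{2q}\Big)^d\Big(1-\frac{4(d+2)}{3q^2}\Big)\Jt .
\]
\end{itemize}
\end{proposition}
\begin{proof}See Appendix \ref{a:thr}.\end{proof}
For $d=1$ this is the threshold of \cite{Hoc}. By (a), two cells remain enough in delay even when some pairs are resolved only in angle. For $d=2,3$, part (b) applies from $2.31$ and $2.59$ cells. Using \cite{Hoc} on the ball inscribed in the aperture would require about $2.44$ and $2.86$ cells.

\section{Fisher Information of the Location Parameters}\label{sec:loc}
Now take the parameters to be $\mathbf o$, $\mathbf p$, the $\mathbf z_m$ and the gains. Eliminating the last two groups from $\J$ gives the exact EFIM $\J^{\rm e}_{\mathbf o,\mathbf p}$. Doing so in $\Jt$ gives the EFIM $\Jt^{\rm e}_{\mathbf o,\mathbf p}$ of \cite[Prop.~2]{AS}. The squared PEB (SPEB) and squared OEB are the traces of the position and orientation blocks of the inverse. A tilde marks their approximate values.

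\begin{proposition}\label{p:loc}
Let the channel be $\mathbf q$-separated with integer $q_i$, and let $\Jt$ be nonsingular. Let $A'>0$ be a lower constant from Proposition \ref{p:main} or \ref{p:thr}.
\begin{itemize}
\item[(a)] In the uplink and in the downlink,
\[
A'\Jt^{\rm e}_{\mathbf o,\mathbf p}\preceq\J^{\rm e}_{\mathbf o,\mathbf p}\preceq B\Jt^{\rm e}_{\mathbf o,\mathbf p},\qquad
\frac1B\le\frac{\SP}{\SPt}\le\frac1{A'}.
\]
\item[(b)] For $\mathcal D=\{1\}$ and every integer $q\ge3$, over all geometries, gains, arrays and beamformers,
\[
\inf\frac{\SP}{\SPt}=\frac{q^2}{(q+1)(q+2)},\qquad
\sup\frac{\SP}{\SPt}=\frac{q^2}{(q-1)(q-2)}.
\]
\item[(c)] If the phases of the gains are independent and uniform, then
\[
1\le\frac{\mathbb E[\SP]}{\SPt}\le1+\frac{(1-A')(B-1)}{A'B}.
\]
\end{itemize}
Parts (a) and (c) also hold for the squared OEB.
\end{proposition}
\begin{proof}See Appendix \ref{a:loc}.\end{proof}
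In the simulations of \cite{AS}, the approximate PEB always lay slightly below the exact one. By (b), this is not a general law. By (c), it holds for the mean SPEB, whose relative error is only $O(q_*^{-2})$. The proofs of (a) and (c) are unchanged if a clock offset or a third orientation angle is also unknown.

\section{Numerical Values and Discussion}\label{sec:num}
\subsection{Size of the Constants}
The table evaluates the formulas for equal separations $q_i=q$.
\begin{center}
\begin{tabular}{|c|ccc|ccc|}\hline
&\multicolumn{3}{c|}{$d=1$}&\multicolumn{3}{c|}{$d=3$}\\
$q$&$A$&$B$&exact/approximate PEB&$A_0$&$A$&$B$\\\hline
5&0.480&1.680&$[0.77,1.45]$&0.147&0.307&2.419\\
10&0.720&1.320&$[0.87,1.18]$&0.529&0.583&1.597\\
30&0.902&1.102&$[0.95,1.06]$&0.836&0.843&1.177\\\hline
\end{tabular}
\end{center}
At the bandwidth $W=125$ MHz of \cite{AS}, one delay cell is $2.4$ m of path length. If all path lengths differ by at least $24$ m, the exact PEB is between $0.87$ and $1.18$ times the approximate one. The phase-averaged SPEB then exceeds the approximate SPEB by less than $10\%$.

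\subsection{Scope of the Results}
We have not computed $q_0$. For $d\ge2$ and $3\le q_*<q_0$, we prove only that the optimal lower constant is positive and lies in $[A_0,A]$. We conjecture that it equals $A$. We also leave open whether any separation above two cells suffices in all coordinates at once, and the exact constants at non-integer $q_i$.

The optimality statements are worst cases within the model. They use many paths, and Proposition \ref{p:loc}(b) uses sparse arrays. A channel with few paths can behave better, and other pulse shapes have other constants.

\section{Conclusions}\label{sec:con}
We quantified the path-by-path approximation used in 3D mmWave localization. Its worst-case relative error is a product of one factor for each resolving coordinate and one more for the least separated coordinate, minus one. The resulting bounds on the PEB and OEB hold in both link directions and for any beamformer. The error is of first order in the inverse separation in the worst case, and at most of second order on average over the path phases.

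\appendices
\section{Reduction to Exponential Sums}\label{a:red}
Call
\[
h(x)=\sum_m\ell_m(x)e(t_m\T x),\qquad\ell_m(x)=a_m+b_m\T x,\qquad x\in\mathbb R^d,
\]
a \emph{separated sum} if it is finite and $\|t_m-t_n\|_\infty\ge1$ for $m\ne n$. The coefficients are complex. Put $L_i=q_i/2$, $Q=\prod_i[-L_i,L_i]$ and
\[
\mathcal N(h)=\sum_m\int_Q|\ell_m|^2=|Q|\sum_m\Big(|a_m|^2+\sum_i\frac{q_i^2}{12}|b_{m,i}|^2\Big).
\]
\begin{lemma}\label{l:red}
If $A'\mathcal N(h)\le\int_Q|h|^2\le B'\mathcal N(h)$ for all separated sums, then $A'\Jt\preceq\J\preceq B'\Jt$ for all $\mathbf q$-separated channels. Each side transfers separately.
\end{lemma}
\begin{proof}
We may assume $A'\ge0$. Fix a beam and those of the variables $f,n_2,n_3$ whose coordinates are not in $\mathcal D$. In the remaining variables, the entry of $\partial_\vv\mathbf X_m$ is an affine function times $e(-f\tau_m-n_2\nu_{m,2}-n_3\nu_{m,3})$. It suffices to treat the sum of these entries over $m$, and then to sum or integrate over the fixed variables. For the delay, put $x_1=-q_1f/W$.

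For an angular coordinate, let $n_i$ range over $[-\Omega_i/2,\Omega_i/2]$ with $N_i-1<\Omega_i\le N_i$, and put $x_i=-q_in_i/\Omega_i$. Multiply the sum by $K^{-1/2}\sum_{k=1}^Ke(-k(n_i-n_i^0))$, where $n_i^0$ is an antenna index. The frequencies in $x_i$ become $(\nu_{m,i}+k)\Omega_i/q_i$, so we obtain a separated sum, and its $\mathcal N$ does not depend on $K$. As $K\to\infty$, the Fej\'er kernel turns the integral of $|h|^2$ over $n_i$ into the sum over the antennas.

It remains to compare the moments of order $0$ and $2$. They are $\Omega_i$ and $\Omega_i^3/12$ for the interval, and $N_i$ and $N_i(N_i^2-1)/12$ for the antennas. The first moments vanish. Take $\Omega_i=N_i$ for the lower bound and $\Omega_i\downarrow N_i-1$ for the upper bound.
\end{proof}

Call $U$ \emph{$r$-bandlimited} if $(1+|x|^2)U$ is integrable and $\hat U$ vanishes outside $[-r,r]^d$. Then $\hat U$ is twice continuously differentiable. Hence two terms whose frequencies differ by at least $r$ in the maximum norm are orthogonal for the weight $U$. If $U$ is $1$-bandlimited and even in each variable, it follows that
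\begin{equation}\label{eq:diag}
\int|h|^2U=\sum_m\Big(|a_m|^2\int U+\sum_i|b_{m,i}|^2\int x_i^2U\Big).
\end{equation}

\section{Proof of Proposition \ref{p:main}(a)}\label{a:exp}
Let $q$ be a positive integer, $L=q/2$, $\xi_k=k-L$ and $s(x)=\pi^{-2}\sin^2\pi(x+L)$. Define
\[
\psi(x)=s(x)\Big[\sum_{k=1}^{q-1}\frac1{(x-\xi_k)^2}-\frac{q-1}{x^2-L^2}\Big],\quad
E(x)=\frac{q^2s(x)}{(x^2-L^2)^2},\quad D=\one_{[-L,L]}-\psi .
\]
The functions $\psi$ and $\psi+E$ are extremal functions of Beurling--Selberg type \cite{Vaa}. For integer lengths these are not unique, and we have selected the ones with a finite second moment.

\begin{lemma}\label{l:psi}
For $|x|<L$ we have $\psi\ge0$ and $E/2\le D\le E$. For $u=|x|-L>0$ we have $0\le D\le\frac{q-1}{2q}E$ and, if $q\ge2$,
\[
\frac{u}{4(1+u)}E\le D\le\frac u{1+u}E .
\]
\end{lemma}
\begin{proof}
Inside the interval, $\psi\geq0$ is clear. Put $u=L-x$, $v=L+x$ and $T(u)=\sum_{k\ge0}(u+k)^{-2}$. Since $s(x)\sum_{k\in\mathbb Z}(x-\xi_k)^{-2}=1$,
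\[
D=s\,[T(u)+T(v)-(q-1)/(uv)],\qquad E=s\,(1/u+1/v)^2 .
\]
Now use $1/u+1/(2u^2)\le T(u)\le1/u+1/u^2$ and $u+v=q$.

Outside, put $\delta_k=\frac1{u+k}-\frac1{u+k+1}$ for $0\le k<q$. Then $E=s(\sum\delta_k)^2$, and expanding the squares gives $2D=s[(\sum\delta_k)^2-\sum\delta_k^2]$. With $\omega_k=\delta_k/\sum_l\delta_l$, this reads $D=\frac E2(1-\sum\omega_k^2)$. The claims follow from $\sum\omega_k^2\ge1/q$, from $\omega_0^2\le\sum\omega_k^2\le\omega_0$, and from $1-\omega_0=(1-\frac1q)\frac u{1+u}$.
\end{proof}

Both $\psi$ and $E$ are entire of exponential type $2\pi$ and are $O(x^{-4})$, so they are $1$-bandlimited. Poisson summation over the $\xi_k$ gives
\begin{equation}\label{eq:mom}
\int\psi=q-1,\quad\int x^2\psi=\frac{q(q-1)(q-2)}{12},\quad\int E=2,\quad\int x^2E=\frac{q^2}2 .
\end{equation}
A subscript $i$ will mean that the function has parameter $q_i$ and argument $x_i$.

By Lemma \ref{l:psi}, $\prod_i(\psi_i+E_i)\ge\one_Q$. The moments of $\psi+E$ are $q+1$ and $q(q+1)(q+2)/12$. Thus \eqref{eq:diag} gives $\int_Q|h|^2\le B\mathcal N(h)$.

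For the lower bound we use Selberg's box construction (see \cite{CEGK}), with a smaller function in place of the majorant. Put $R=\frac{q-1}{2q}E$ and $P=\psi+R\ge0$, and let
\[
U=\prod_iP_i-\sum_iR_i\prod_{k\ne i}P_k .
\]
If $|x_i|>L_i$ for some $i$, then $P_i\le R_i$ and $U\le0$. On $Q$ we have $0\le R_i\le P_i$, so $U\le\prod_i(P_i-R_i)\le1$. Hence $U\le\one_Q$.

By \eqref{eq:mom}, both moments of $P$ are $1-q^{-2}$ times those of $\one_{[-L,L]}$. The moments of $R$ are $1/(q+1)$ and $3/(q+1)$ times those of $P$. So \eqref{eq:diag} gives $\int_Q|h|^2\ge A_0\mathcal N(h)$, and Lemma \ref{l:red} finishes the proof.

\section{Proof of Proposition \ref{p:main}(b)}\label{a:low}
Part (a) covers $d=1$, so let $d\in\{2,3\}$. The product $\Psi=\prod_i\psi_i$ has the moments required for the constant $A$. However, it is positive where two coordinates lie outside their intervals. We show that this excess is compensated elsewhere.

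Put $y_i=x_i/L_i$ and $\br y=(1+|y|^2)^{1/2}$. Functions of $x$ are also regarded as functions of $y$, but bandlimits always refer to $x$. Once $i$ is chosen, $y_\perp$ collects the other coordinates. The cube $[-\frac12,\frac12]^n$ is denoted by $I$ in any dimension $n\le3$. The constants $c,C>0$ are absolute.

\subsection{Smoothing}
Fix a real Schwartz function $\kappa_0$, even in each variable, with Fourier support in $[-\frac1{16},\frac1{16}]^n$ and $\int\kappa_0^2=1$. Let $\kappa=\kappa_0^2$. If $\rho>0$ satisfies $\rho(y+z)\le C\rho(y)\br z^{20}$, then $\rho^\sharp=\rho*\kappa$ obeys $c\rho\le\rho^\sharp\le C\rho$. Its Fourier support lies in $[-\frac18,\frac18]^n$.

For a smooth compactly supported $v$ and $\varepsilon>0$, there is a $V$ with compact Fourier support such that
\begin{equation}\label{eq:V}
v(y)-\varepsilon\br y^{-20}\le V(y)\le v(y).
\end{equation}
Indeed, $\br y^{20}(v*r^n\kappa(r\,\cdot)-v)\to0$ uniformly as $r\to\infty$, and we subtract a small multiple of $(\br\cdot^{-20})^\sharp$ from this convolution. Evenness is preserved. When the relevant $q_k$ are large, $V$ is $\frac12$-bandlimited. We use finitely many fixed pairs $(v,\varepsilon)$, and take $q_0$ large enough for all of them.

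\subsection{Double Sums}
A \emph{double sum} $H$ is a sum of two separated sums. As in Ingham-type theorems with weakened gap conditions \cite{KL}, we group close frequencies. Join a term of the first sum to a term of the second if their frequencies are at distance less than $\frac12$ in the maximum norm. Each term has at most one partner. So $H$ is a sum of \emph{blocks} $F$ of one or two terms, and different blocks are orthogonal for every $\frac12$-bandlimited weight.

We need the Tur\'an--Nazarov inequality \cite{Nzv}. If $g(t)=\sum_{l=1}^kc_le(\mu_lt)$ with real $\mu_l$, and $S$ is a subset of positive measure of an interval $S'$, then
\[
\sup_{S'}|g|\le(C|S'|/|S|)^{k-1}\sup_S|g| .
\]
On any line, a block is a locally uniform limit of such sums with $k=4$. If its amplitudes $\ell$ are constant, we can take $k=2$. On a unit segment, let $S$ be the set where $|F|^2$ is at most twice its mean. Doing this in one coordinate after another gives $\sup_I|F|^2\le C\int_I|F|^2$. A further application along rays from the origin gives
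\begin{equation}\label{eq:gr}
|F(y)|^2\le C\br y^{2k-2}\int_I|F|^2dy .
\end{equation}

\begin{lemma}\label{l:dbl}
Let $H$ be a double sum in variables whose $q_k$ are at least $q_0$.
\begin{itemize}
\item[(a)] If $U\ge0$ is $\frac12$-bandlimited, then $\int|H|^2U\,dy\le C\big(\int U\br y^6dy\big)\int_I|H|^2dy$.
\item[(b)] Let $\rho_i(y)=\br y^{-4}\prod_{k\ne i}\br{y_k}^{-4}$, and let $\alpha$ be the sum of $|\ell(0)|^2$ over the terms of $H$. Then
\[
\int|H|^2\rho_i\,dy\le C\int|H|^2\br{y_i}^{-4}\one_I(y_\perp)\,dy+C\alpha .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:V}, choose $V\le\one_I$ with $\int(\one_I-V)\br y^6$ small. Then \eqref{eq:gr} gives $\int_I|F|^2\le2\int|F|^2V$ for every block. Orthogonality yields
\[
\sum_F\int_I|F|^2\le2\int|H|^2V\le2\int_I|H|^2 .
\]
Now write $\int|H|^2U=\sum_F\int|F|^2U$ and apply \eqref{eq:gr}.

(b) Orthogonality for $\rho_i^\sharp$ gives $\int|H|^2\rho_i\le C\sum_F\int|F|^2\rho_i$. Apply the block inequality from (a) for each fixed $y_i$, and use orthogonality for the weight $(\br\cdot^{-4})^\sharp(y_i)V(y_\perp)$. This gives
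\[
\sum_F\int|F|^2\br{y_i}^{-4}\one_I(y_\perp)\le C\int|H|^2\br{y_i}^{-4}\one_I(y_\perp).
\]
So it suffices to treat one block. Both weights are integrable, so the triangle inequality removes the constants $\ell(0)$ at the cost of the term $C\alpha$. Up to a unimodular factor, the block is then
\[
F(y)=y\T G(y),\qquad G(y)=b+b'e(\eta\T y).
\]
Put $N^2=\int_I|F|^2$. We claim that
\begin{equation}\label{eq:G}
|G(y)|\le C\br yN .
\end{equation}
On $I$ we have $F=y\T(b+b')+j2\pi(y\T b')(\eta\T y)+O(|b'||\eta|^2)$. The first two terms have different degrees, and a product of nonzero linear forms is nonzero. By compactness, $N\ge c(|b+b'|+|b'||\eta|)$ when $|\eta|$ is below an absolute constant $\eta_0$. This implies \eqref{eq:G}. For $|\eta|\ge\eta_0$, $N^2$ is a positive definite form in $(b,b')$. It is continuous in $\eta$ and has a positive definite limit as $|\eta|\to\infty$. Hence $N\ge c(|b|+|b'|)$, and \eqref{eq:G} holds again.

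Apply \eqref{eq:gr} with $k=2$ to $y_iG_i(y_i,\cdot)$. Then use the identity $y_iG_i=F-y_\perp\T G_\perp$ on both sides, bounding $G_\perp$ by \eqref{eq:G}. We obtain
\[
|F(y)|^2\le C\br{y_\perp}^2\Big(\int_I|F(y_i,z)|^2dz+\br y^2N^2\Big).
\]
Since $\br{y_\perp}^2\le\prod_{k\ne i}\br{y_k}^2$, we have $\int\br{y_\perp}^2\rho_i\,dy_\perp\le C\br{y_i}^{-4}$ and $\int\br{y_\perp}^2\br y^2\rho_i\,dy\le C$. Integrating against $\rho_i$ proves (b).
\end{proof}

Let $\mathcal W$ be the class of nonnegative superpositions (sums or integrals) of the weights
\[
|r(x)|^2\,|1-\zeta e(tx)|^2,\qquad|\zeta|=1,\quad t\in\mathbb R,
\]
where $r,xr\in L^2(\mathbb R)$ and $\hat r$ is supported in $[-\frac12,\frac12]$.

\begin{lemma}\label{l:strip}
Let $h$ be a separated sum, $w\in\mathcal W$, and $q_k\ge q_0$ for $k\ne i$. If $U(x_\perp)\ge0$ is $\frac12$-bandlimited, then
\[
\int|h|^2w(x_i)U\,dx\le C\Big(\int U\br{y_\perp}^6dy_\perp\Big)\int|h|^2w(x_i)\one_I(y_\perp)\,dx .
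\]
\end{lemma}
\begin{proof}
It suffices to treat one weight. The product $h(x)(1-\zeta e(tx_i))$ is a double sum. Multiply it by $r(x_i)$ and take the Fourier transform in $x_i$. At almost every frequency $\sigma$, only terms whose $i$th frequency lies in $(\sigma-\frac12,\sigma+\frac12)$ survive. Within each of the two sums, these terms must be separated in the other coordinates. Thus the transform is a double sum in $x_\perp$. Apply Lemma \ref{l:dbl}(a), integrate over $\sigma$, and use Plancherel's theorem.
\end{proof}

\subsection{A Weight Comparable to $D$}
Lemma \ref{l:psi} and the formula for $E$ give, for $q\ge2$ and all $x$,
\begin{equation}\label{eq:sz}
|\psi|\le C\br{x/L}^{-4},\quad E\le C(\br{x-L}^{-2}+\br{x+L}^{-2}),\quad D\ge cq^{-2}s\,\br{x/L}^{-4}.
\end{equation}
They also give
\begin{equation}\label{eq:far}
D\le Cq^{-2}s\,\br{x/L}^{-4}\qquad\text{for }|x|\ge2L .
\end{equation}
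Let $\Phi(u)=\sin^2(\pi u)/(q\sin(\pi u/q))^2$ and $\varphi(u)=|\sin\pi u|+1-\Phi(u)$. Define
\[
w(x)=E(x)\varphi(x+L)+q^{-2}s(x)\,(\br\cdot^{-4})^\sharp(x/L).
\]
We have $|\sin\pi u|=\frac4\pi\sum_{k\ge1}\frac{1-\cos2\pi ku}{4k^2-1}$, and the Fej\'er kernel $\Phi$ is a convex combination of cosines. Also, $E$ is the square of an admissible $r$, and $(\br\cdot^{-4})^\sharp$ is a superposition of translates of $\kappa_0^2$. Hence $w\in\mathcal W$.

The function $\varphi$ is even and $q$-periodic, and $\varphi(u)\le C\min(1,|u|)$. On $[0,\frac12]$ we have $\varphi\ge2u$. On $[\frac12,L]$ we have $\Phi\le|\sin\pi u|$, so $\varphi\ge1$. With Lemma \ref{l:psi}, \eqref{eq:sz} and \eqref{eq:far}, this shows that
\begin{equation}\label{eq:w}
w\le CD\ \text{ on }\mathbb R,\qquad D\le Cw\ \text{ for }|x|>L .
\end{equation}

\subsection{Completion of the Proof}
Let $h$ be a separated sum and $\alpha=\sum_m|a_m|^2$. By \eqref{eq:diag} and \eqref{eq:mom},
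\begin{equation}\label{eq:slack}
\int|h|^2\Psi\ge A\,\mathcal N(h)+cq_*^{-1}|Q|\alpha .
\end{equation}
We bound $X=\int|h|^2(\one_Q-\Psi)\,dx$ from below in terms of
\[
S_i=\int|h|^2D_i\,\one_I(y_\perp)\,dx,\qquad S=\sum_iS_i .
\]
These integrals are finite. Call coordinate $k$ \emph{outside} if $|y_k|>1$, and \emph{far} if $|y_k|>2$. We split $\mathbb R^d$ into three regions.

\emph{At most one coordinate is outside.} For $|y_k|\le\frac12$ we have $\psi_k\ge1-E_k\ge\frac12$. On $Q$ we have $1-\Psi\ge D_i$ for each $i$. If only $i$ is outside, then $-\Psi=D_i\prod_{k\ne i}\psi_k\ge0$. So $\one_Q-\Psi\ge\frac14D_i\one_I(y_\perp)$ throughout the region, for each $i$. The region contributes at least $S/12$ to $X$.

\emph{At least two are outside, and at most one is far.} Choose distinct outside coordinates $i,l$ such that no coordinate other than $i$ is far. By \eqref{eq:sz} and \eqref{eq:w}, $|\Psi|\le Cw_iU$, where
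\[
U=\big(\br{\cdot-L_l}^{-2}+\br{\cdot+L_l}^{-2}\big)^\sharp(x_l)\;\big(\br\cdot^{-20}\big)^\sharp(y_\perp).
\]
This $U$ is $\frac12$-bandlimited, and $\int U\br{y_\perp}^6dy_\perp\le C/q_l$. By Lemma \ref{l:strip} and \eqref{eq:w}, $\int|h|^2w_iU\le CS_i/q_l$. Summing over $i,l$, the region contributes at least $-CS/q_*$.

\emph{At least two are far.} Choose $i$ with $|y_i|$ maximal, so that $\br{y_i}\ge c\br y$. By \eqref{eq:sz} and \eqref{eq:far}, $|\Psi|\le Cq_*^{-2}q_i^{-2}s_i\rho_i$. Apply Lemma \ref{l:dbl}(b) to the double sum $h(x)\sin\pi(x_i+L_i)$, and then the last bound in \eqref{eq:sz}. The region contributes at least $-Cq_*^{-2}S-Cq_*^{-4}|Q|\alpha$.

Altogether, $X\ge(\frac1{12}-C/q_*)S-Cq_*^{-4}|Q|\alpha$. Adding \eqref{eq:slack} gives $\int_Q|h|^2\ge A\,\mathcal N(h)$ for $q_*\ge q_0$, if $q_0$ is large enough. Lemma \ref{l:red} finishes the proof.

\section{Proof of Proposition \ref{p:main}(c)}\label{a:ext}
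We adapt Ingham's example for the critical gap \cite{Ing}. In one variable, for $0<r<1$, let
\[
Z(u)=e(u)(1-re(u))^{-1/2},\qquad\sigma=\int_0^1|Z|^2 .
\]
Let $g_+$ and $g_-$ be the real and imaginary parts of $e(x/(4q))Z(x+L)$. Their frequencies are $\pm(k+\frac1{4q})$, $k\ge1$, and these are separated. Their coefficients are nonzero, with squared moduli summing to $\sigma/2$.

As $r\to1$, we have $\sigma\to\infty$. For fixed small $\varepsilon$, the part of $[-\frac12,\frac12]$ outside $\{(1-r)/\varepsilon\le|u|\le\varepsilon\}$ contributes $O_\varepsilon(1)$ to $\sigma$. On that set, $\arg Z=\frac\pi4\,{\rm sgn}\,u+O(\varepsilon)$, and $|Z|$ is even. Hence $2g_+^2/\sigma$ concentrates at the $\xi_k$, with limiting masses $\cos^2(\frac{\pi\xi_k}{2q}\pm\frac\pi4)$ on the right and left of $\xi_k$. For $g_-$, replace $\cos$ by $\sin$.

The two masses add up to $1$. At $\pm L$, the mass on the inner side is $1$ for $g_+$ and $0$ for $g_-$. Therefore, as measures on $[-L,L]$,
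\[
\frac2\sigma g_+^2\,dx\to\sum_{k=0}^q\delta_{\xi_k},\qquad
\frac2\sigma g_-^2\,dx\to\sum_{k=1}^{q-1}\delta_{\xi_k}.
\]
The limits have mass $q\pm1$ and second moment $q(q\pm1)(q\pm2)/12$.

Choose $l$ with $q_l=q_*$, truncate the uniformly convergent series, and put
\begin{equation}\label{eq:ext}
h(x)=x_l\prod_ig_{\pm,i}(x_i)=x_l\sum_mc_me(t_m\T x).
\end{equation}
Then $\int_Q|h|^2/\mathcal N(h)$ comes arbitrarily close to $B$ for the sign $+$, and to $A$ for the sign $-$.

To realize $h$, take $\beta_m=c_m$. In the coordinates of $\mathcal D$, take $\tau_m=\tau_0+q_1t_{m,1}/W$ and $\nu_{m,i}=q_it_{m,i}/(N_i-1)$. Give all paths the same remaining parameters, with $\mathbf a_{\rm T}^{\rm H}\mathbf F\ne\mathbf 0$. Let $\vv$ shift coordinate $l$ of all paths equally. For large $N_i$ the channel is $\mathbf q$-separated, and the antenna sums in \eqref{eq:J} are Riemann sums. So $\vv\T\J\vv/\vv\T\Jt\vv\to\int_Q|h|^2/\mathcal N(h)$.

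\section{Proof of Proposition \ref{p:thr}}\label{a:thr}
Let $g(x)=\sin(\pi x)/(\pi x(1-x^2))$, the transform of $1+\cos2\pi t$ on $[-\frac12,\frac12]$. Then $|g|\le1$, $\int g^2=\frac32$ and $\int x^2g^2=\int x^4g^2=\frac12$.

(b) Following the method of \cite{KL,Hoc}, take $U=(1-4|x|^2/q^2)\prod_ig(x_i)^2\le\one_Q$. It is $1$-bandlimited, with
\[
\int U=\Big(\frac32\Big)^d\Big(1-\frac{4d}{3q^2}\Big),\qquad
\int x_i^2U=\frac13\Big(\frac32\Big)^d\Big(1-\frac{4(d+2)}{3q^2}\Big).
\]
Apply \eqref{eq:diag} and Lemma \ref{l:red}.

(a) The claim for $q_i=2$ follows from Proposition \ref{p:main}(c), after rounding the other entries up. For the bound we may assume $2<q_i\le3$ and, by (b), that $d\ge2$. With $L=q_i/2$, put
\[
\psi_0=(1-x^2/L^2)g^2,\qquad w_0=g^2\sum_\pm(x\mp L)^2\big(1-\exp(-|x\pm L|)\big).
\]
Since $1-\exp(-|u|)=\int\frac{1-\cos tu}{\pi(1+t^2)}dt$, we have $w_0\in\mathcal W$. Let $D_0=\max(-\psi_0,0)$. For $u=|x|-L>0$, both $D_0$ and $w_0$ are comparable to $g^2u(1+u)$. Thus $cD_0\le w_0\le C(D_0+\one_{[-L,L]})$.

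Fix a smooth $v(y_\perp)$, even in each variable, with $\one_I\le v\le\one_{[-1,1]^{d-1}}$. Take $V$ from \eqref{eq:V}. Pointwise,
\[
\psi_0V\le\one_Q-D_0\one_I(y_\perp)+\varepsilon D_0\br{y_\perp}^{-20}.
\]
Lemma \ref{l:strip} with $U=(\br\cdot^{-20})^\sharp(y_\perp)$ gives
\[
\int|h|^2D_0\br{y_\perp}^{-20}\le C_1\int|h|^2D_0\one_I(y_\perp)+C_1\int_Q|h|^2,
\]
where $C_1$ is absolute. For $\varepsilon\le1/C_1$ we conclude that $\int|h|^2\psi_0V\le2\int_Q|h|^2$.

Finally, $\int\psi_0\ge1$ and $\int x^2\psi_0=(1-L^{-2})/2\ge c(q_i-2)$. For a small absolute $\varepsilon$, the moments of $V$ of order $0$ and $2$ in $y_\perp$ are at least $c$. So \eqref{eq:diag} gives $\int|h|^2\psi_0V\ge c(q_i-2)\mathcal N(h)$, and Lemma \ref{l:red} applies.

\section{Proof of Proposition \ref{p:loc}}\label{a:loc}
(a) The quadratic form of an EFIM is the minimum of that of the FIM over the nuisance components. Hence the inequalities pass to the EFIMs. Invert them and take traces of diagonal blocks.

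For the other parts, put $\mathbf K=\Jt^{-1/2}\J\Jt^{-1/2}$. Its spectrum lies in $[A',B]$, so
\begin{equation}\label{eq:K}
2\mathbf I-\mathbf K\preceq\mathbf K^{-1}\preceq\frac{(A'+B)\mathbf I-\mathbf K}{A'B}.
\end{equation}

(c) Parametrize each gain by its modulus and phase $\vartheta_m$, which does not affect the SPEB. Then $\Jt$ is independent of the phases, and each cross term of $\J$ carries a factor $\exp(j(\vartheta_m-\vartheta_n))$. So $\mathbb E[\mathbf K]=\mathbf I$. Take expectations in \eqref{eq:K}.

(b) Here $A'=A>0$. Take $h$ from \eqref{eq:ext} with $d=1$ and increasing $t_m$, and let $\varrho=\int_Q|h|^2/\mathcal N(h)$. Put $\mathbf o=\mathbf 0$ and place $\mathbf p$ on the $y$-axis. Place each $\mathbf z_m$ off that axis so that $\tau_m=\tau_1+q(t_m-t_1)/W$, and set $\beta_m=c_m/\tau_m$. Use $\mathbf F=\mathbf I/\sqrt{N_{\rm T}}$ and two centered non-coplanar arrays, both dilated by a factor $\mu$. By Dirichlet's simultaneous approximation theorem, there is a sequence $\mu\to\infty$ along which every phase in every array response tends to $0$ modulo $2\pi$.

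Let $\vv$ be the direction that dilates the scene, $\delta\mathbf p=\mathbf p$ and $\delta\mathbf z_m=\mathbf z_m$, with $\mathbf o$ and the gains fixed. It leaves all angles unchanged and has $\delta\tau_m=\tau_m$. By \eqref{eq:J}, $I_0=\vv\T\Jt\vv$ does not depend on $\mu$, and $\vv\T\J\vv/I_0\to\varrho$ along the sequence.

Since the arrays are centered, $\Jt=\J_0+\mu^2\J_1$. The fixed matrix $\J_0$ holds the delay and gain information, and $\J_1$ holds the angle information. A direction lies in $\ker\J_1$ exactly when it fixes all directions of departure and arrival. The LOS then forces $\delta\mathbf p=a\mathbf p$ for some scalar $a$, and $\delta\mathbf o=\mathbf 0$. Next, $\delta\mathbf z_m-a\mathbf z_m$ is parallel to both $\mathbf z_m$ and $\mathbf z_m-\mathbf p$, so it vanishes. Thus $\ker\J_1$ is spanned by $\vv$ and the gain directions.

On this kernel $\J_0$ is positive definite, and $\vv$ is $\J_0$-orthogonal to the gain directions. Hence $\Jt$ is nonsingular, and $\Jt^{-1}$ tends to the inverse of $\J_0$ on $\ker\J_1$. The position block of this limit is $\mathbf p\mathbf p\T/I_0$.

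Let $\mathbf u=\Jt^{1/2}\vv/\sqrt{I_0}$, a unit vector, and let $\mathbf e_k$ select the $k$th position coordinate. The vector $\Jt^{-1/2}\mathbf e_k$ has inner product $p_k/\sqrt{I_0}$ with $\mathbf u$, and its squared norm tends to $p_k^2/I_0$. So it differs from $p_k\mathbf u/\sqrt{I_0}$ by $o(1)$. Therefore
\[
\SP/\SPt=\mathbf u\T\mathbf K^{-1}\mathbf u+o(1),\qquad\mathbf u\T\mathbf K\mathbf u\to\varrho .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:K}, every limit point of the ratio lies between $1/\varrho$ and $(A+B-\varrho)/(AB)$. Both ends tend to $1/A$ as $\varrho\to A$, and to $1/B$ as $\varrho\to B$. Together with (a), this proves (b).

\end{document}
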